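\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcounter{pp}[section]
\renewcommand{\thepp}{\thesection.\arabic{pp}}
\newcommand{\pp}[1]{\par\bigskip\refstepcounter{pp}\noindent{\bf\thepp.\quad #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ }

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{FANO MANIFOLDS\\ WITH SMALL QUANTUM SPECTRUM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper answers the following question:
{\em Is the spectral radius of quantum multiplication by the first Chern
class of a Fano manifold bounded below by a fixed positive multiple of the
dimension?}

Galkin conjectured that in dimension $n$ this spectral radius is at least
$n+1$. Hu, Ke, Li and Su found counterexamples, but these miss the
conjectured value by a bounded amount, and so leave the order of growth
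undecided. We prove that no linear bound exists. In every sufficiently large
dimension $n$ there is a toric Fano manifold whose spectral radius is at most
$50\,n/\log n$.

Section 1 recalls the conjecture, the earlier results on it, and the mirror
description of the spectrum of a toric Fano manifold.

In section 2 we attach a tower of projective bundles to an acyclic quiver and
derive an identity satisfied by every critical point of its mirror. One side
of the identity is the skew adjacency matrix of the quiver, paired with a
kernel that does not depend on the quiver. In section 3 we bound this pairing
by the operator norm of the matrix.

The main theorem is proved in section 4. The dimension of the tower depends on
the number of arrows, while our bound for its spectrum depends on an operator
norm. Hilbert's inequality supplies quivers for which the two differ by a
logarithmic factor.

In section 5 we show that $n/\log n$ is the right order for these towers,
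provided that the arrows come in pairs or that the quantum parameters may
change sign. Section 6 contains examples of Picard number two, among them a
sixfold that violates the conjecture. Section 7 lists what remains open.

\section{The quantum spectrum and its mirror description.}

\pp{The spectral radius.} Let $X$ be a Fano manifold, that is, a smooth
complex projective variety with ample anticanonical class. A homomorphism
$q\colon H_2(X,\Z)\to\C^*$ specializes the small quantum product to a product
$\star_q$ on $H^{\mathrm{ev}}(X,\C)$. Put
$$
T(X,q)=\max\{\,|\lambda| : \lambda \text{ is an eigenvalue of }
c_1(X)\star_q\,\},\qquad T(X)=T(X,1).
$$
We call $q$ {\em unitary} if all its values have modulus $1$. The number
$T(X)$ is the one that appears in Conjecture $\OO$ and Gamma conjecture I of
\cite{GGI}.

\pp{Galkin's conjecture.} The conjecture \cite{Ga} asserts that
$$
T(X)\ge \dim X+1,
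$$
with equality only for projective space. It holds for Grassmannians
\cite{ESSSW} and for Lagrangian and orthogonal Grassmannians \cite{CH}.
Hu, Ke, Li and Su \cite{HKLS} disproved it by means of the manifolds
$\PP_{\PP^m}(\OO\oplus\OO(3))$, which we look at in \ref{scrolls}.

The mirror of a toric Fano manifold has a unique positive critical point
\cite{Ga}, and the critical value there is easy to estimate. However, other
eigenvalues can be much larger, as shown in \cite{GHIKLS}. An upper bound for
$T(X)$ therefore has to control every complex critical point.

\medskip

Let $X$ be a toric Fano manifold of dimension $n$. Denote by $b_\alpha\in\Z^n$
the primitive generators of the rays of its fan, and by $D_\alpha$ the
corresponding divisors. For $y\in H_2(X,\C)$ write $y_\alpha=D_\alpha\cdot y$.
This identifies $H_2(X,\Z)$ with the lattice of relations
$\sum\beta_\alpha b_\alpha=0$. Given $q$, choose $c_\alpha\in\C^*$ such that
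$\prod c_\alpha^{\beta_\alpha}=q(\beta)$ for all $\beta$, and put
$W=\sum c_\alpha x^{b_\alpha}$.

\pp{Theorem.} (Batyrev \cite{Ba}, Givental \cite{Gi}; see also \cite{OT}.)
The algebra $(H^*(X,\C),\star_q)$ is isomorphic to the Jacobian ring of the
Laurent polynomial $W$ on $(\C^*)^n$. The isomorphism sends $D_\alpha$ to
$c_\alpha x^{b_\alpha}$, and hence $c_1(X)$ to $W$. \qed

\pp{Corollary.}\label{mirror} The eigenvalues of $c_1(X)\star_q$ are exactly
the sums $\sum_\alpha y_\alpha$, where $y\in H_2(X,\C)$ satisfies
\begin{equation}\label{crit}
y_\alpha\ne0\ \text{ for all }\alpha,\qquad
\prod_\alpha y_\alpha^{\beta_\alpha}=q(\beta)\ \text{ for all }
\beta\in H_2(X,\Z).
\end{equation}

\pf The eigenvalues are the critical values of $W$. The $b_\alpha$ generate
$\Z^n$, so the map $y_\alpha=c_\alpha x^{b_\alpha}$ identifies the torus with
the set of all tuples $(y_\alpha)$ that satisfy (\ref{crit}). The point $x$ is
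critical if and only if $\sum y_\alpha b_\alpha=0$, which says that
$y\in H_2(X,\C)$. \qed

\medskip
From now on we refer to these classes $y$ as the {\em critical points}.

\pp{Example: scrolls.}\label{scrolls} Our projective bundles parametrize rank
one quotients. Let $X=\PP(\bigoplus\OO(a_i))$ over $\PP^m$, where $\min a_i=0$
and $\sum a_i\le m$. This is a toric Fano manifold. Let $u$ and $v$ be the
values on $y$ of the hyperplane class of $\PP^m$ and of the tautological class.
The $y_\alpha$ are then $u$, taken $m+1$ times, and the numbers $v-a_iu$. For
$q=1$ the equations (\ref{crit}) become
\begin{equation}\label{scroll}
\prod_i(v-a_iu)=1,\qquad u^{m+1}=\prod_i(v-a_iu)^{a_i}.
\end{equation}

For the manifolds of \cite{HKLS}, put $w=v-3u$. Then $3u=w^{-1}-w$ and
$u^{m+1}=w^3$. As $m\to\infty$, these equations keep $w$ away from $0$ and
$\infty$, so $|u|=1+O(1/m)$. The eigenvalues are $(m-2)u+2v$, and
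$T(X)=\dim X+O(1)$.

\section{Quiver towers and their critical points.}

\pp{The tower of a quiver.} Consider a quiver with vertices $0,1,\dots,\rho$,
with $m_{ij}$ arrows from $i$ to $j$ for $i<j$, and with no other arrows. We
always assume that, for every $j\ge1$,
$$
m_{0j}\ge1,\qquad \sum_{i<j}m_{ij}\ge2 .
$$
Let $X_0$ be a point and $L_0$ the trivial line bundle. Define inductively
$$
X_j=\PP_{X_{j-1}}\Bigl(\bigoplus_{i<j}L_i^{\oplus m_{ij}}\Bigr),\qquad
L_j=\OO_{X_j}(1),
$$
omitting pullbacks from the notation. We call $X=X_\rho$ the {\em quiver tower}.
These are toric cases of Craw's quiver flag varieties \cite{Cr}.

The variety $X$ is smooth, projective and toric, and $L_1,\dots,L_\rho$ form a
basis of its Picard group. Its invariant prime divisors correspond to the
arrows. An arrow from $i$ to $j$ gives a map $L_i\to L_j$, and the zero locus
of this map has class $c_1(L_j)-c_1(L_i)$.

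\pp{Notation.} For $1\le j\le\rho$ put
$$
\theta_j=\sum_{0\le i<j}m_{ij}-\sum_{l>j}m_{jl}.
$$
An arrow that does not start at $0$ will be called {\em inner}. Let $N$ be the
number of inner arrows and $\Theta$ the number of arrows that start at $0$. Then
\begin{equation}\label{dim}
\Theta=\sum_j\theta_j,\qquad \dim X=\Theta+N-\rho,\qquad
c_1(X)=\sum_j\theta_j\,c_1(L_j).
\end{equation}
Let $A$ be the skew-symmetric $\rho\times\rho$ matrix with $A_{ji}=m_{ij}$ for
$1\le i<j$. We write $\|A\|$ for its operator norm on the Hermitian space
$\C^\rho$.

\pp{Proposition.}\label{fano} If all $\theta_j$ are positive, then $X$ is Fano.

\pf By induction every $L_j$ is globally generated, and hence so is $-K_X$.
Given an irreducible curve in $X$, take the first $j$ for which its image in
$X_j$ is a curve. This image lies in a fibre of $X_j\to X_{j-1}$, so $L_j$ has
positive degree on it. Thus $-K_X$ is globally generated and positive on every
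curve. It is therefore ample. \qed

\medskip
By a {\em Fano tower} we mean a quiver tower with all $\theta_j>0$.

\pp{Coordinates.} We describe a class $y\in H_2(X,\C)$ by the numbers
$u_j=c_1(L_j)\cdot y$, so that $u_0=0$. For an arrow $\alpha$ from $i$ to $j$ we
have $y_\alpha=u_j-u_i$. At a critical point every $u_j$ with $j\ge1$ is
nonzero, because $m_{0j}\ge1$. The corresponding eigenvalue is
\begin{equation}\label{eigen}
\lambda=\sum_j\theta_ju_j .
\end{equation}

\pp{Definition.} For $x,z\in\C$ put
$$
R(x,z)=|x|\log|x|-|z|\log|z|-(|x|-|z|)\log|x-z|,
$$
with the convention $0\log0=0$. Then $R(z,x)=-R(x,z)$ and $R(x,0)=0$.

\pp{Proposition.}\label{identity} Let $X$ be a Fano tower and let $q$ be
unitary. Every critical point satisfies
$$
\sum_{j=1}^\rho\theta_j\,|u_j|\log|u_j|
=\frac12\sum_{i,j=1}^\rho A_{ji}\,R(u_j,u_i).
$$

\pf Taking absolute values in (\ref{crit}) gives
$\sum\beta_\alpha\log|y_\alpha|=0$ for all integral classes $\beta$. By
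linearity the same holds for all real classes. Apply it to the real class with
coordinates $|u_1|,\dots,|u_\rho|$:
$$
\sum_{0\le i<j}m_{ij}\,(|u_j|-|u_i|)\log|u_j-u_i|=0 .
$$
It follows that
$$
\sum_{0\le i<j}m_{ij}R(u_j,u_i)
=\sum_{0\le i<j}m_{ij}\bigl(|u_j|\log|u_j|-|u_i|\log|u_i|\bigr)
=\sum_j\theta_j|u_j|\log|u_j| .
$$
On the left the terms with $i=0$ vanish. Since both $A$ and $R$ are skew, the
remaining terms add up to $\frac12\sum A_{ji}R(u_j,u_i)$. \qed

\section{An estimate for the kernel.}

We expand $R$ in the unitary characters of $\C^*$. This is a standard way of
bounding a Schur multiplier, and here it can be carried out explicitly.

\pp{Lemma.}\label{fourier} There is a positive measure $\mu$, of total mass at
most $8/\pi$, on the group of unitary characters $\chi$ of $\C^*$, such that
$$
R(x,z)=\sqrt{|xz|}\int\operatorname{Im}\bigl(\chi(x)\overline{\chi(z)}\bigr)\,
d\mu(\chi)\qquad\text{for all }x,z\in\C^* .
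$$

\pf Write $x/z=e^{\sigma+\sqrt{-1}\,\psi}$, and put
$g_a(\sigma)=\sigma e^{-a|\sigma|}$ for $a>0$. Suppose first that $\sigma>0$.
Then
$$
\log|x-z|=\log|x|-\sum_{k\ge1}\frac{e^{-k\sigma}\cos k\psi}{k},
$$
so that
$$
R(x,z)=|z|\,\sigma+(|x|-|z|)\sum_{k\ge1}\frac{e^{-k\sigma}\cos k\psi}{k}.
$$
Substitute $|x|=\sqrt{|xz|}\,e^{\sigma/2}$ and
$|z|=\sqrt{|xz|}\,e^{-\sigma/2}$. Since
$e^{-(k-1/2)\sigma}-e^{-(k+1/2)\sigma}$ is the integral of $g_a(\sigma)$ over
$k-\frac12\le a\le k+\frac12$, we obtain
\begin{equation}\label{expansion}
\frac{R(x,z)}{\sqrt{|xz|}}
=g_{1/2}(\sigma)+\sum_{k\ge1}\frac{\cos k\psi}{k}
\int_{k-1/2}^{k+1/2}g_a(\sigma)\,da .
\end{equation}
Both sides change sign when $x$ and $z$ are exchanged, and both vanish when
$\sigma=0$. So (\ref{expansion}) holds for all $\sigma$.

Now use the classical sine transform
$$
g_a(\sigma)=\int_0^\infty\sin(\xi\sigma)\,
\frac{4a\,\xi\,d\xi}{\pi(a^2+\xi^2)^2}.
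$$
The measure in this formula is positive and has mass $2/(\pi a)$. Also,
$$
\sin(\xi\sigma)\cos k\psi
=\tfrac12\sin(\xi\sigma+k\psi)+\tfrac12\sin(\xi\sigma-k\psi),
$$
and $\sin(\xi\sigma\pm k\psi)=\operatorname{Im}(\chi(x)\overline{\chi(z)})$ for
the character $\chi(x)=|x|^{\sqrt{-1}\,\xi}(x/|x|)^{\pm k}$. Thus
(\ref{expansion}) has the required form, with a positive measure of mass
$$
\frac4\pi+\frac2\pi\sum_{k\ge1}\frac1k\int_{k-1/2}^{k+1/2}\frac{da}{a}.
$$
By convexity of $1/a$, the $k$-th integral is at most $k/(k^2-\frac14)$. The
series $\sum_{k\ge1}1/(k^2-\frac14)$ telescopes to $2$. Hence the mass is at
most $8/\pi$. Its finiteness also justifies interchanging the sum and the
integrals. \qed

\pp{Proposition.}\label{kernel} For every real $\rho\times\rho$ matrix $A$ and
all $u_1,\dots,u_\rho\in\C$,
$$
\Bigl|\sum_{i,j}A_{ji}\,R(u_j,u_i)\Bigr|\le\frac8\pi\,\|A\|\sum_j|u_j| .
$$

\pf For a unitary character $\chi$ put $z_j=\sqrt{|u_j|}\,\chi(u_j)$, with
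$z_j=0$ if $u_j=0$. Then
$$
\Bigl|\operatorname{Im}\sum_{i,j}A_{ji}\,z_j\overline{z_i}\Bigr|
\le\|A\|\sum_j|z_j|^2=\|A\|\sum_j|u_j| .
$$
Integrate against the measure of Lemma \ref{fourier}. \qed

\section{Hilbert towers: the upper bound.}

\pp{Theorem.}\label{criterion} Let $X$ be a Fano tower such that
$\theta_j\ge\frac4\pi\|A\|$ for all $j$. Then
$$
T(X,q)\le e\,\Theta\qquad\text{for every unitary }q .
$$

\pf Take a critical point and put $S=\sum\theta_j|u_j|$. Propositions
\ref{identity} and \ref{kernel} give
$$
\sum_j\theta_j|u_j|\log|u_j|\le\frac4\pi\|A\|\sum_j|u_j|\le S .
$$
The convex function $x\log x$ lies above its tangent $2x-e$ at $x=e$. So the
left-hand side is at least $2S-e\Theta$, and therefore $S\le e\Theta$. By
(\ref{eigen}) the eigenvalue has modulus at most $S$. \qed

\pp{The choice of a quiver.} In view of (\ref{dim}), we want the number $N$ of
inner arrows to be much larger than $\rho\|A\|$. All arrows point from smaller
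to larger vertices, so there seems to be little room for cancellation in $A$.
Some room is provided by Hilbert's inequality \cite[Theorem 294]{HLP}: the
matrix with entries $1/(j-i)$ off the diagonal and $0$ on it has norm at most
$\pi$, whatever its size.

The same matrix is the classical witness to the logarithmic growth of
triangular truncation \cite{KP}. Acyclic graphs in which every cut is nearly
balanced were constructed on this principle by Charikar, Makarychev and
Makarychev \cite{CMM}.

\pp{Definition.} The {\em Hilbert tower} of Picard number $\rho$ is the quiver
tower with
$$
m_{ij}=\Bigl\lfloor\frac{\rho}{j-i}\Bigr\rfloor\quad(1\le i<j\le\rho),\qquad
m_{0j}=6\rho+\max(0,-d_j),
$$
where $d_j=\sum_{1\le i<j}m_{ij}-\sum_{l>j}m_{jl}$.

\pp{Proposition.}\label{hilbert} The Hilbert tower satisfies:

(i) $\theta_j\ge6\rho>\frac4\pi\|A\|$ for all $j$;

(ii) $6\rho^2\le\Theta\le7\rho^2$;

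(iii) $\rho^2(\log\rho-\frac32)\le N\le\rho^2\log\rho$.

\pf (i) We have $\theta_j=m_{0j}+d_j=6\rho+\max(0,d_j)$. The matrix $A$ differs
from $\rho$ times Hilbert's matrix by a matrix whose entries have modulus less
than $1$. Hence $\|A\|\le(\pi+1)\rho$, and $\frac4\pi(\pi+1)<6$.

(ii) We must show that $\sum_j\max(0,d_j)\le\rho^2$. The sequence $d_j$ is
increasing, so the indices with $d_j>0$ form a final segment of
$\{1,\dots,\rho\}$. The sum of the $d_j$ over this segment is the number of
inner arrows that enter it from outside. For each $s$, at most $s$ pairs
$(i,i+s)$ have $i$ outside the segment and $i+s$ inside. So the number of such
arrows is at most $\sum_{s<\rho}s\lfloor\rho/s\rfloor\le\rho^2$.

(iii) We have $N=\sum_{s=1}^{\rho}(\rho-s)\lfloor\rho/s\rfloor$. Without the
rounding, this sum equals $\rho^2(\frac12+\dots+\frac1\rho)$, which lies
between $\rho^2(\log\rho-1)$ and $\rho^2\log\rho$. The rounding lowers it by at
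most $\rho^2/2$. \qed

\medskip
Thus the Hilbert tower is a Fano manifold of dimension
$\rho^2\log\rho+O(\rho^2)$, and its spectral radius is at most $7e\rho^2$. It
remains to fill in the other dimensions.

\pp{Theorem.}\label{main} For every sufficiently large $n$ there is a toric
Fano manifold $X$ of dimension $n$ with
$$
T(X)\le\frac{50\,n}{\log n}.
$$
The same bound holds for $T(X,q)$ for every unitary $q$. In particular, there is
no constant $c>0$ such that $T(X)\ge c\dim X$ for all Fano manifolds $X$.

\pf Let $\rho$ be the largest integer with $\rho^2(\log\rho+7)\le n$. As
$n\to\infty$,
$$
n=\rho^2\bigl(\log\rho+7+o(1)\bigr),\qquad
\rho^2=\bigl(2+o(1)\bigr)\frac{n}{\log n}.
$$
By (\ref{dim}) and Proposition \ref{hilbert}, the Hilbert tower of Picard number
$\rho$ has dimension at most $n$. Add arrows from $0$ to $\rho$ until the
dimension is exactly $n$, and let $X$ be the resulting tower. This does not
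change $A$ or $N$, and it does not decrease any $\theta_j$. So $X$ is Fano by
Proposition \ref{fano}, and Theorem \ref{criterion} applies to it. For $X$ we
have
$$
\Theta=n+\rho-N\le\Bigl(\frac{17}{2}+o(1)\Bigr)\rho^2
=\bigl(17+o(1)\bigr)\frac n{\log n}.
$$
Since $17e<50$, the theorem follows. \qed

\pp{Remark.}\label{multiple} Multiply all the $m_{ij}$ of a Hilbert tower by a
fixed integer $r\ge1$. Then $A$, $N$ and the $\theta_j$ are multiplied by $r$,
and the hypothesis of Theorem \ref{criterion} is preserved. This gives Fano
manifolds of index divisible by $r$ and of dimension $n\to\infty$ with
$T(X)=O(n/\log n)$.

\section{Quiver towers: a matching lower bound.}

\pp{Theorem.}\label{lower} Let $X$ be a Fano tower of dimension $n$ and Picard
number $\rho$. There is a homomorphism $q\colon H_2(X,\Z)\to\{\pm1\}$ such that
$$
T(X,q)\ge\frac{n+\rho}{24\,(1+\log\rho)} .
$$
If all the $m_{ij}$ are even, one can take $q=1$.

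\medskip
We find a real critical point by maximizing an entropy. The relation between
such functions and critical values is familiar from the Horn--Kapranov
uniformization \cite{Ka}. Put $\varphi(x)=x-x\log|x|$, which is a continuous odd
function on $\R$. For $t\in\R_{\ge0}^\rho$, with $t_0=0$, define
$$
H(t)=\sum_{0\le i<j}m_{ij}\,\varphi(t_j-t_i).
$$
Theorem \ref{lower} is the combination of the next two lemmas.

\pp{Lemma.} The function $H$ attains its maximum on $\R^\rho_{\ge0}$. The
maximum is an eigenvalue of $c_1(X)\star_q$ for some $q$ with values $\pm1$. If
all the $m_{ij}$ are even, then $q=1$.

\pf For $x,z\ge0$ we have $R(x,z)=\varphi(x-z)-\varphi(x)+\varphi(z)$. By
Proposition \ref{kernel},
$$
H(t)=\sum_j\theta_j\varphi(t_j)+\frac12\sum_{i,j}A_{ji}R(t_j,t_i)
\le\sum_j\Bigl(\theta_j\varphi(t_j)+\frac4\pi\|A\|\,t_j\Bigr).
$$
The right-hand side tends to $-\infty$ as $t\to\infty$, so the maximum is
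attained at some $t$. Let $y$ be the real class with coordinates $t_j$.

Suppose that some $y_\alpha$ is zero. Replace $t$ by
$t+\varepsilon(1,2,\dots,\rho)$, which increases every $y_\alpha$ by at least
$\varepsilon$. The vanishing terms of $H$ grow by at least
$\varepsilon\log(1/\varepsilon)$ for small $\varepsilon$, and the others change
by $O(\varepsilon)$. This contradicts maximality.

Hence all $y_\alpha$ are nonzero. In particular all $t_j$ are positive, and the
differential of $H$ vanishes at $t$. Since $\varphi'(x)=-\log|x|$, this means
that
$$
\sum_\alpha\beta_\alpha\log|y_\alpha|=0\qquad\text{for all }
\beta\in H_2(X,\R).
$$
So $q(\beta)=\prod y_\alpha^{\beta_\alpha}$ takes the values $\pm1$ on integral
classes, and $y$ is a critical point for this $q$. Taking $\beta=y$ shows that
$H(t)=\sum y_\alpha$, which is an eigenvalue by Corollary \ref{mirror}. If the
$m_{ij}$ are even, then $q(\beta)$ is the square of a real number, so it equals
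$1$. \qed

\pp{Lemma.} The maximum of $H$ is at least $(n+\rho)/\bigl(24(1+\log\rho)\bigr)$.

\pf We average $H$ over the points
$$
t_j=\{j\xi+\psi\}\qquad(1\le j\le\rho),
$$
where braces denote the fractional part. Here $\psi$ is uniform on $[0,1]$, and
$\xi\in(0,\frac12]$ is independent of $\psi$, with density proportional to
$\omega(\xi)=\min(1/\xi,2\rho)$. Note that $\int_0^{1/2}\omega=1+\log\rho$.

An arrow that starts at $0$ contributes $\int_0^1\varphi=3/4$ to the average.

Consider an inner arrow from $i$ to $j=i+s$. Fix $\xi$ and put $x=\{s\xi\}$. The
difference $t_j-t_i$ equals $x$ with probability $1-x$, and $x-1$ with
probability $x$. So the average of $\varphi(t_j-t_i)$ over $\psi$ is $g(s\xi)$,
where $g$ is the continuous function of period $1$ given by
$$
g(x)=x(1-x)\log\frac{1-x}{x}\qquad(0<x<1).
$$
Let $G(x)=\int_0^xg$. Since $g(1-x)=-g(x)$, the function $G$ has period $1$ and
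$G(1-x)=G(x)$. On $(0,\frac12]$ we have $\log\frac{1-x}x\ge2(1-2x)$. Integrating
and using the symmetry, we get
$$
G(x)\ge x^2(1-x)^2\qquad(0\le x\le1).
$$
In particular $G\ge0$ everywhere. Integration by parts gives
$$
\int_0^{1/2}g(s\xi)\,\omega(\xi)\,d\xi
=\frac2s\,G\Bigl(\frac s2\Bigr)+\int_{s/(2\rho)}^{s/2}\frac{G(x)}{x^2}\,dx .
$$
For $s=1$ the first term is at least $1/8$. For $2\le s<\rho$ the range of the
last integral contains $[\frac12,1]$, so that integral is at least
$\int_{1/2}^1(1-x)^2dx=1/24$.

Thus each of the $n+\rho$ arrows contributes at least
$1/\bigl(24(1+\log\rho)\bigr)$ to the average of $H$. \qed

\pp{Corollary.} Let $\widehat T(X)$ be the maximum of $T(X,q)$ over all unitary
$q$. For large $n$, the minimum of $\widehat T(X)$ over the Fano towers of
dimension $n$ lies between
$$
\frac{n}{24(1+\log n)}\qquad\text{and}\qquad\frac{50\,n}{\log n}.
$$
For the Hilbert towers with all arrows doubled, $T(X)$ itself has exact order
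$n/\log n$.

\pf Combine Theorems \ref{main} and \ref{lower} with Remark \ref{multiple},
noting that $\rho\le n$. \qed

\section{Examples of Picard number two.}

The bound of Theorem \ref{main} falls below $n$ only in very large dimension.
Galkin's inequality already fails in dimension six, and it fails by a positive
proportion of the dimension already in Picard number two.

\pp{Proposition.} For $l\ge1$ let
$Y_l=\PP(\OO^{\oplus3l}\oplus\OO(2)^{\oplus l})$ over $\PP^{6l-1}$. This is a
Fano manifold of dimension $10l-2$ and index $4l$, and
$$
T(Y_l)=4l\sqrt{2+2\sqrt2}=(8.789\ldots)\,l .
$$
In particular $T(Y_l)<\dim Y_l$ for $l\ge2$.

\pf Use the notation of \ref{scrolls}, and put $w=v-2u$. The eigenvalues are the
numbers $4l(u+v)$, where $v^{3l}w^l=1$ and $u^{6l}=w^{2l}$. Put $x=|u|^2$. Then
$|w|^2=x^3$ and $|v|^2=1/x$. The inequality $|v|\le|w|+2|u|$ becomes
$1\le x^2+2x$, that is, $x\ge\sqrt2-1$. Next,
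$$
2|u+v|^2=3|v|^2+6|u|^2-|w|^2=\frac3x+6x-x^3 .
$$
The derivative of the last expression is $-3(x-1/x)^2\le0$. So $|u+v|^2$ is at
most its value at $x=\sqrt2-1$, which is $2+2\sqrt2$. For this $x$, the numbers
$u=x^{1/2}$ and $v=x^{-1/2}$ give $w=x^{3/2}$ and solve the equations. Hence the
bound is attained. \qed

\pp{Proposition.} The Fano sixfold $Y=\PP(\OO^{\oplus3}\oplus\OO(2))$ over
$\PP^3$ has $T(Y)<7$.

\pf Again put $w=v-2u$. By (\ref{scroll}), the eigenvalues are
$\lambda=2u+4v$, where $v^3w=1$ and $u^4=w^2$. With $r=|u|$ we have $|w|=r^2$,
$|v|=r^{-2/3}$ and
$$
\tfrac14|\lambda|^2=5|v|^2+5|u|^2-|w|^2=5r^{-4/3}+5r^2-r^4 .
$$
We must show that this is less than $12.25$. For $r\ge1$ it is at most
$5+25/4=11.25$.

Let $r<1$. The inequality $|v|\le|w|+2|u|$ reads $r^5(r+2)^3\ge1$. Since
$17^5\cdot77^3<30^8$, it forces $r>17/30$, and hence $r^4>0.1$. The convex
function $5r^{-4/3}+5r^2$ is less than $12.31$ at $r=17/30$ and equals $10$ at
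$r=1$. Therefore $\frac14|\lambda|^2<12.21$. \qed

\section{Remaining questions.}

\pp{Is the logarithm the whole loss?} Theorem \ref{lower} concerns quiver towers
only, and it may need a change of signs in $q$ when some multiplicities are odd.
We have not proved a bound $T(X)\ge c\,n/\log n$ for all toric Fano manifolds.
For general Fano manifolds we do not know whether $T(X)$ must tend to infinity
with the dimension.

\pp{Bounded Picard number.} For the doubled Hilbert towers the ratio
$T(X)/\dim X$ has order $1/\log\rho$, and by Theorem \ref{lower} no towers with
even multiplicities do better than this order. One may ask whether a bound
$T(X)\ge c_\rho\dim X$, with $c_\rho>0$, holds for all Fano manifolds of Picard
number $\rho$. The manifolds $Y_l$ show that $c_2$ would have to be less than
$0.879$. Our examples say nothing about Picard number one, where Galkin's
original inequality may still be true.

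\end{document}
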